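\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lbr}{\lambda_{\mathrm{br}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A converse to the Bochner technique\\ for Dirac type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the weighted $L^{2}$-method. A first order equation is solvable with a given estimate on all finite branched covers of a manifold if and only if the estimate follows from pointwise Bochner type inequalities. For the spin Dirac operator this leads to a converse of Lichnerowicz's theorem: a closed oriented $3$-manifold, or a closed symplectic $4$-manifold, admits positive scalar curvature if and only if some metric has a uniform Dirac spectral gap on its branched covers. This linear condition distinguishes homeomorphic simply connected $4$-manifolds. For real linear Cauchy--Riemann operators of any rank, we obtain a necessary and sufficient curvature condition for the uniform versions of automatic transversality and super-rigidity.
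\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be a first order linear differential operator, such as a Dirac operator or a linearized Cauchy--Riemann operator. Existence theorems for
\begin{equation}
Du=f  \label{eq}
\end{equation}
are usually obtained by the Bochner technique: one adds a divergence to $|D^{\ast }s|^{2}$ so that the sum is positive at each point. The theorems of Lichnerowicz and H\"{o}rmander (\cite{LM}, \cite{Ho}) and the eigenvalue estimates of Hijazi and B\"{a}r (\cite{Hi}, \cite{B}) are of this kind. So is the weighted $L^{2}$-method for the Dirac equation, which Ji and Zhu (\cite{JZ}) developed and applied to the transversality of holomorphic curves. The resulting conditions are far from necessary. For example, the Dirac operator of a generic metric on a closed connected spin manifold is invertible whenever the index theorem permits (\cite{ADH}).

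In this paper we determine exactly which estimates the technique can prove. A pointwise inequality survives pull-back by any local diffeomorphism, and we show that this is its only limitation.

Throughout, $(M,g)$ is a Riemannian manifold without boundary of dimension $n\geq 2$, and $\bS$ is a Euclidean vector bundle over $M$ with a metric connection $\nabla $. Hermitian bundles are regarded as real ones. We write $\{e_{i}\}$ for a local orthonormal frame of $TM$ and $\nabla _{i}=\nabla _{e_{i}}$.

\begin{definition}
\label{defs}A \emph{Riemann domain} over $M$ is a manifold $X$ with a local diffeomorphism $X\rightarrow M$. It is a \emph{finite branched cover} if it is a finite covering of $M\setminus Z$, where $Z$ is a locally finite union of closed submanifolds of codimension two. All data on $X$ are pulled back from $M$. A \emph{Bochner field} assigns to each section $s$ of $\bS$ the vector field
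\begin{equation}
V(s)=\sum_{i,j}\la \Omega ^{ij}\nabla _{j}s,s\ra e_{i}+\sum_{i}\la Y^{i}s,s\ra e_{i},  \label{V}
\end{equation}
where $\Omega $ and $Y$ are smooth sections of $\Lambda ^{2}TM\otimes \mathfrak{so}(\bS)$ and $TM\otimes \mathrm{Sym}(\bS)$.
\end{definition}

The divergence of $V(s)$ is a quadratic form in $(s,\nabla s)$; see $(\ref{divV})$. In the estimates of \cite{JZ}, $\Omega ^{ij}$ is a function times the Clifford product $e_{i}e_{j}$, and $Y$ is scalar. Our main result is the following.

\begin{theorem}
\label{main}Let $D:\Gamma (\bS^{\prime })\rightarrow \Gamma (\bS)$ be any first order linear differential operator with smooth coefficients. Let $\varphi $ be a smooth function, $\kappa >0$ a continuous function, and $D_{\varphi }^{\ast }=e^{\varphi }D^{\ast }e^{-\varphi }$. The following are equivalent.

\begin{enumerate}
\item On every Riemann domain $X$ over $M$, equation $(\ref{eq})$ has a weak solution with
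\begin{equation*}
\int_{X}|u|^{2}e^{-\varphi }\leq \int_{X}\frac{|f|^{2}}{\kappa }e^{-\varphi }
\end{equation*}
whenever the right hand side is finite.

\item The same holds on every finite branched cover of $M$.

\item For every compact $K\subset M$ and $\varepsilon >0$ there is a Bochner field $V$ such that, for all smooth $s$ and at every point of $K$,
\begin{equation*}
\left( |D_{\varphi }^{\ast }s|^{2}-\kappa |s|^{2}\right) e^{-\varphi }\geq \dv V(s)-\varepsilon \left( |s|^{2}+|\nabla s|^{2}\right) .
\end{equation*}
\end{enumerate}
\end{theorem}

Neither ellipticity nor completeness is assumed, and nothing is lost in the constant. For a first order operator $D$ acting on sections of $\bS$, put
\begin{equation}
\lbr(D)=\inf_{X}\ \inf_{0\neq s\in C_{c}^{\infty }(X,\bS)}\frac{\int_{X}|Ds|^{2}}{\int_{X}|s|^{2}},  \label{lbr}
\end{equation}
where $X$ runs over the finite branched covers. Thus $\lbr(D^{\ast })>0$ means that $(\ref{eq})$ is solvable on all of them with a single constant.

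\begin{corollary}
\label{eigen}Let $M$ be closed, and let $D$ be the Dirac or half Dirac operator of a Dirac bundle plus a real linear term of order zero. Then $\lbr(D)$ is the supremum of the numbers $\lambda $ for which some Bochner field satisfies
\begin{equation*}
|Ds|^{2}\geq \lambda |s|^{2}+\dv V(s)\quad \text{pointwise, for all }s.
\end{equation*}
\end{corollary}

The closest earlier work lies in the calculus of variations. Building on Burago and Ivanov (\cite{BI}), De Rosa, Lei and Young (\cite{DLY}) proved that an integrand on Euclidean space depending only on the gradient is quasiconvex for all multivalued maps if and only if it is polyconvex. For single valued maps this fails even for quadratic forms (\cite{Te}). Theorem \ref{main} is a counterpart of their result for vector bundles, with variable coefficients and with the lower order terms through which curvature enters. Its proof uses a different construction. The Hahn--Banach step follows a pattern going back to Sullivan (\cite{Su}), which is also used for occupation measure bounds (\cite{FT}, \cite{KR}). The known converses of H\"{o}rmander's theorem (\cite{Be}, \cite{DNWZ}) vary the weight and are specific to $\bar{\partial}$. The Weitzenb\"{o}ck formulas whose coefficients are invariant under a holonomy group are studied in \cite{SW}.

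\medskip

Theorem \ref{main} turns a spectral hypothesis into a tensor $\Omega $, which can then be used in nonlinear problems. Let $D_{g}$ be the spin Dirac operator of an oriented Riemannian manifold. We define $\lbr(D_{g})$ by letting $X$ in $(\ref{lbr})$ carry any spin structure, so $M$ itself need not be spin. By Lichnerowicz's formula, $\Scal_{g}>0$ on a closed manifold implies $\lbr(D_{g})>0$. In the other direction we prove

\begin{theorem}
\label{psc}Let $M$ be closed, connected and oriented.

\begin{enumerate}
\item If $\dim M=3$, then $M$ admits positive scalar curvature if and only if $\lbr(D_{g})>0$ for some $g$.

\item If $\dim M=4$, $b^{+}\geq 2$ and some Seiberg--Witten invariant of $M$ is nonzero, then $\lbr(D_{g}^{+})=0$ for every $g$.

\item If $M$ is a symplectic $4$-manifold, then the following are equivalent: $M$ admits positive scalar curvature; $\lbr(D_{g})>0$ for some $g$; $\lbr(D_{g}^{+})>0$ for some $g$; $M$ is rational or ruled.
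\end{enumerate}
\end{theorem}

Part 1 can also be deduced from geometrization and the enlargeability arguments of \cite{GL2}. Our proof uses neither and reads the metric off from $\Omega $. Parts 2 and 3 extend the theorems of Witten (\cite{Wi}), Liu (\cite{Liu}) and Ohta--Ono (\cite{OO}) on positive scalar curvature. They cannot be seen on unbranched covers. Indeed, J. Park (\cite{P}) constructed symplectic manifolds homeomorphic to $\#^{k}(S^{2}\times S^{2})$ with $k\geq 3$. These are simply connected, and their generic Dirac operator is invertible. Yet $\lbr(D_{g})=0$ for all their metrics, while the standard smooth structure has metrics with $\lbr(D_{g})>0$. We do not know whether the equivalence in part 1 holds for all closed spin manifolds.

\medskip

We turn to holomorphic curves. In rank one, automatic transversality follows from a degree condition (\cite{HLS}). In higher rank, \cite{JZ} gave a sufficient condition by a curvature integral when $J$ is integrable, and Ji and Yao (\cite{JY}) recently extended it to operators whose antilinear part satisfies an $L^{2}$-bound. A Bochner argument for large antilinear parts is used in \cite{GW}. The exact scope of the method is as follows.

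Let $D$ be a real linear Cauchy--Riemann operator on a complex vector bundle $(F,J)$ over a closed Riemann surface $M$, and let $e_{1},e_{2}$ be positively oriented. For any real linear connection $\nabla $ on $F$, the equation $Ds=0$ takes the form
\begin{equation}
\nabla _{2}s=J\nabla _{1}s+Bs  \label{B}
\end{equation}
with a real linear endomorphism $B$.

\begin{theorem}
\label{CR}We have $\lbr(D)>0$ if and only if there are a symplectic form $\omega $ on the fibers of $F$, with $\omega (v,Jv)>0$ for $v\neq 0$, and a connection $\nabla $ preserving $\omega $, whose curvature $R$ satisfies
\begin{equation}
\omega (v,R_{e_{1},e_{2}}v)>\tfrac{1}{2}\left\vert \omega (\,\cdot \,,Bv)\right\vert ^{2}\quad \text{for all }v\neq 0.  \label{CRcond}
\end{equation}
The norm on the right is dual to the norm $\omega (v,Jv)^{1/2}$.
\end{theorem}

The adjoint of a real linear Cauchy--Riemann operator on $E$ is, up to bundle isomorphisms, such an operator on $F=K_{M}\otimes E^{\ast }$ (Appendix C of \cite{MS}). So Theorem \ref{CR} gives a transversality criterion for $J$-holomorphic curves in every dimension and for every $J$, and this criterion is necessary for solvability with one constant on all branched covers. In the integrable case it shows that the curvature integral of \cite{JZ} is the exact condition.

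\begin{corollary}
\label{integrable}Let $E$ be a holomorphic vector bundle over a closed connected Riemann surface $M$. Then $\lbr(\bar{\partial}_{E}^{\ast })>0$ if and only if $E$ has a Hermitian metric with $\int_{M}\theta _{E}+2\pi \chi (M)>0$, where $\theta _{E}$ is the smallest eigenvalue of $\sqrt{-1}\Lambda R^{E}$.
\end{corollary}

For the normal operator $D^{N}$ of an embedded curve, $\lbr(D^{N})>0$ is a uniform version of super-rigidity (\cite{We}, \cite{DW}). The necessity of $(\ref{CRcond})$ then has a nonlinear consequence, with no bound on degree or genus.

\begin{corollary}
\label{isolated}Let $C$ be a closed embedded $J$-holomorphic curve in an almost complex manifold, with $\lbr(D^{N})>0$. Then $C$ has a neighborhood $U$ such that every nonconstant $J$-holomorphic map from a closed connected Riemann surface to $U$ has its image in $C$.
\end{corollary}

\section{$L^{2}$-estimates on Riemann domains}

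\subsection{Quadratic forms and Bochner fields}

Let $\mathbb{J}=\bS\oplus (T^{\ast }M\otimes \bS)$ be the bundle of $1$-jets, and write $js=(s,\nabla s)$. By a \emph{form} we mean a continuous field $q$ of quadratic forms on $\mathbb{J}$. We abbreviate $q(js)$ to $q(s)$. For a Euclidean bundle $E$ we extend $q$ to $\mathbb{J}\otimes E$ by summing over the components in an orthonormal basis of $E$. If $E$ has a metric connection, this defines $q(\Phi )$ for sections $\Phi $ of $\bS\otimes E$.

Since $\Omega ^{ij}=-\Omega ^{ji}$, the divergence of $(\ref{V})$ is a form. With $R$ the curvature of $\bS$, and summing over repeated indices,
\begin{align}
\dv V(s)={}& \la \Omega ^{ij}\nabla _{j}s,\nabla _{i}s\ra +\la (\nabla _{i}\Omega ^{ij})\nabla _{j}s,s\ra +\tfrac{1}{2}\la \Omega ^{ij}R_{ij}s,s\ra  \notag \\
& +2\la Y^{i}\nabla _{i}s,s\ra +\la (\nabla _{i}Y^{i})s,s\ra .  \label{divV}
\end{align}
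In any local coordinates and any local frame of $\bS$, the Bochner fields are the expressions
\begin{equation}
V^{i}=\omega _{ab}^{ij}\,s^{a}\partial _{j}s^{b}+y_{ab}^{i}\,s^{a}s^{b},\qquad \omega _{ab}^{ij}=-\omega _{ab}^{ji}=-\omega _{ba}^{ij}.  \label{local}
\end{equation}
Hence they form a $C^{\infty }(M)$-module which is independent of the metrics and the connection. It is invariant under automorphisms of $\bS$ covering diffeomorphisms of $M$.

Theorem \ref{main} will follow from

\begin{theorem}
\label{general}For a form $q$ the following are equivalent.

\begin{enumerate}
\item $\int_{X}q(s)\geq 0$ for every Riemann domain $X$ and all $s\in C_{c}^{\infty }(X,\bS)$.

\item The same holds for every finite branched cover.

\item For every compact $K$ and $\varepsilon >0$ there is a Bochner field $V$ with $q(s)\geq \dv V(s)-\varepsilon |js|^{2}$ on $K$ for all $s$.
\end{enumerate}
\end{theorem}

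If 3 fails, we produce in turn a positive tensor on which $q$ has negative integral, a section of a twisted bundle with this tensor as its Gram matrix, and a section on a branched cover.

Call a smooth section $\m$ of $\mathrm{Sym}^{2}\mathbb{J}$ \emph{closed} if $\int_{M}\la \m,\dv V\ra =0$ for every compactly supported Bochner field. For example, $js\otimes js$ is closed for each smooth $s$.

\begin{lemma}
\label{dual}If condition 3 of Theorem \ref{general} fails, there is a smooth, closed, positive semidefinite $\m$ with compact support and $\int_{M}\la \m,q\ra <0$.
\end{lemma}

\begin{proof}
Suppose it fails for $K$ and $\varepsilon $. In the Banach space of forms over $K$, the affine subspace $\{q+\varepsilon |\cdot |^{2}-\dv V\}$ misses the open cone of positive definite forms. By the Hahn--Banach theorem there is a nonzero continuous functional $T$, nonnegative on this cone, with $T(\dv V)=0$ for all $V$ and $T(q+\varepsilon |\cdot |^{2})\leq 0$. Since $|\cdot |^{2}$ is interior to the cone, $T(|\cdot |^{2})>0$. Thus $T(q)<0$.

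We smooth $T$ by de Rham's method. Take compactly supported vector fields $v_{1},\dots ,v_{k}$ spanning $TM$ near $K$. For $t\in \R^{k}$, let $f_{t}$ be the time one flow of $\sum t_{i}v_{i}$. Lift it to $\bS$ by parallel transport, and let $A_{t}$ be the resulting push-forward of sections. For a form $p$ define a form $p_{t}$ by the identity of densities
\begin{equation*}
p_{t}(s)\,\vol=f_{t}^{\ast }\left( p(A_{t}s)\,\vol\right) .
\end{equation*}
The map $p\mapsto p_{t}$ preserves nonnegativity. By $(\ref{local})$ it also preserves the class of divergences of Bochner fields. Put $T^{\prime }(p)=\int T(p_{t})\eta (t)\,dt$, where $\eta \geq 0$ is smooth, has integral one and is supported close to $0$. Then $T^{\prime }$ is nonnegative, annihilates every $\dv V$, and satisfies $T^{\prime }(q)<0$.

Represent $T$ by a $\mathrm{Sym}^{2}\mathbb{J}$-valued measure $\mu $ on $K$. Then
\begin{equation*}
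T^{\prime }(p)=\int_{K}\int \eta (t)\left\la L(t,x)\,d\mu (x),p(f_{t}(x))\right\ra dt,
\end{equation*}
with linear maps $L(t,x)$ depending smoothly on $(t,x)$. For $x$ near $K$, the map $t\mapsto f_{t}(x)$ is a submersion on the support of $\eta $. Integrating along its fibers gives $T^{\prime }(p)=\int_{M}\la \m,p\ra $, where $\m(y)=\int_{K}k(y,x)\,d\mu (x)$ for a smooth kernel $k$ with compact support in $y$. This $\m$ has the required properties.
\end{proof}

\subsection{Realization by a twisted section}

The next result interprets closedness as a Gauss equation, and shows that the corresponding Codazzi equation is always solvable.

\begin{proposition}
\label{realize}Let $\m$ be smooth, closed and positive definite. Then there are a Euclidean bundle $E$ with a metric connection of curvature $R^{E}$, and a section $\Psi $ of $\bS\otimes E$, such that
\begin{equation*}
(1\otimes R^{E})\Psi =0,\qquad p(\Psi )=\la \m,p\ra \ \text{ for every form }p.
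\end{equation*}
\end{proposition}

\begin{proof}
Let $E=\mathbb{J}^{\ast }$ with the inner product $\m$. The identity $\mathrm{id}\in \mathbb{J}\otimes E$ satisfies $p(\mathrm{id})=\la \m,p\ra $. Let $\Psi $ be its component in $\bS\otimes E$. We need a metric connection on $E$ with $j\Psi =\mathrm{id}$ and $(1\otimes R^{E})\Psi =0$.

Take a local frame of $\bS$ and local coordinates in which the volume density is $dx$. In this proof, lower indices refer to these coordinates. A local frame of $E$ is given by $u^{a}(js)=s^{a}$ and $p_{i}^{a}(js)=\partial _{i}s^{a}$, and the two requirements together read
\begin{equation}
\nabla _{i}u^{a}=p_{i}^{a},\qquad \nabla _{i}p_{j}^{a}=\nabla _{j}p_{i}^{a}.  \label{GC}
\end{equation}
These conditions are affine in the connection. By a partition of unity it suffices to satisfy them locally.

Write $B_{j}^{ab}=\la u^{a},p_{j}^{b}\ra $ and $\la p_{j}^{a},p_{k}^{b}\ra =G_{jk}^{ab}+H_{jk}^{ab}$, where $G$ is symmetric and $H$ is skew in each pair of indices. Testing the closedness of $\m$ on $(\ref{local})$ gives
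\begin{equation}
\partial _{i}\la u^{a},u^{b}\ra =B_{i}^{ab}+B_{i}^{ba},\qquad \partial _{i}B_{j}^{ab}-\partial _{j}B_{i}^{ab}=2H_{ij}^{ab}.  \label{closed}
\end{equation}
Here the coefficients $y$ give the first identity. The coefficients $\omega $ give the part of the second which is skew in $a,b$, and its symmetric part follows from the first. In particular
\begin{equation}
\partial _{i}H_{jk}^{ab}+\partial _{j}H_{ki}^{ab}+\partial _{k}H_{ij}^{ab}=0.  \label{Bianchi}
\end{equation}
Define sections $w_{ij}^{a}$ of $E$ by
\begin{align*}
\la u^{b},w_{ij}^{a}\ra & =\partial _{i}B_{j}^{ba}-\la p_{i}^{b},p_{j}^{a}\ra , \\
\la w_{ij}^{a},p_{k}^{b}\ra & =\tfrac{1}{2}\left( \partial _{i}G_{jk}^{ab}+\partial _{j}G_{ik}^{ab}-\partial _{k}G_{ij}^{ab}\right) +\tfrac{1}{3}\left( \partial _{i}H_{jk}^{ab}+\partial _{j}H_{ik}^{ab}\right) .
\end{align*}
Both right hand sides are symmetric in $i,j$, the first one by $(\ref{closed})$. So the connection given by $\nabla _{i}u^{a}=p_{i}^{a}$ and $\nabla _{i}p_{j}^{a}=w_{ij}^{a}$ satisfies $(\ref{GC})$. It is compatible with $\la u^{a},u^{b}\ra $ by $(\ref{closed})$, and with $\la u^{b},p_{j}^{a}\ra $ by definition. Finally,
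\begin{equation*}
\la w_{ij}^{a},p_{k}^{b}\ra +\la w_{ik}^{b},p_{j}^{a}\ra =\partial _{i}G_{jk}^{ab}+\tfrac{1}{3}\left( 2\partial _{i}H_{jk}^{ab}-\partial _{j}H_{ki}^{ab}-\partial _{k}H_{ij}^{ab}\right) ,
\end{equation*}
which equals $\partial _{i}\la p_{j}^{a},p_{k}^{b}\ra $ by $(\ref{Bianchi})$. Hence the connection is metric.
\end{proof}

\subsection{Branched covers and existence results}

We now replace $E$ by a flat bundle whose holonomy consists of permutation matrices.

\begin{lemma}
\label{perm}Let $G$ be a finite subset of $O(r)$, $r\geq 2$, and let $\eta >0$. There are a linear map $I:\R^{r}\rightarrow \R^{m}$ and permutation matrices $\pi _{\gamma }$ $(\gamma \in G)$ with $\Vert I^{\ast }I-1\Vert \leq \eta $ and $\Vert \pi _{\gamma }I-I\gamma \Vert \leq \eta $.
\end{lemma}

\begin{proof}
Partition the unit sphere into sets $A_{1},\dots ,A_{m}$ of equal measure and diameter at most $\delta $. Choose $v_{k}\in A_{k}$ and set $(Iv)_{k}=\sqrt{r/m}\,\la v,v_{k}\ra $. Comparison with the integral over the sphere gives $\Vert I^{\ast }I-1\Vert \leq 2r\delta $. The measures of the sets $A_{k}\cap \gamma A_{l}$ form a multiple of a doubly stochastic matrix. By Birkhoff's theorem there is a permutation $\sigma $ with $A_{k}\cap \gamma A_{\sigma (k)}\neq \emptyset $ for all $k$, and so $|v_{k}-\gamma v_{\sigma (k)}|\leq 2\delta $. With $(\pi _{\gamma }w)_{k}=w_{\sigma (k)}$ we get $\Vert \pi _{\gamma }I-I\gamma \Vert \leq 2\sqrt{r}\,\delta $. Now take $\delta $ small.
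\end{proof}

\begin{proposition}
\label{cover}Let $E$ be a Euclidean bundle of rank $r\geq 2$ with a metric connection, and let $\Phi \in C_{c}^{\infty }(M,\bS\otimes E)$ satisfy $(1\otimes R^{E})\Phi =0$. For every form $q$, the number $\int_{M}q(\Phi )$ is a limit of numbers $\int_{X}q(s)$, with $X$ a finite branched cover and $s\in C_{c}^{\infty }(X,\bS)$.
\end{proposition}

\begin{proof}
Embed $M$ properly in $\R^{N}$ and let $L$ be the support of $\Phi $. Let $h>0$ be small and put $\epsilon =h^{3}$. All estimates take place near $L$, with constants $C$ independent of $h$.

\emph{Step 1: an open cover without triple intersections.} For $a\in \lbrack 0,1]^{N}$ and $x\in M$, let $t_{0}(x)\leq t(x)$ be the two smallest of the $N$ numbers $\mathrm{dist}(x_{i}/h-a_{i},\mathbb{Z})$. Put $Z=\{t=0\}$. For fixed $x$, the set of $a$ with $t(x)<\tau $ has measure at most $C\tau ^{2}$. So the mean of $t(x)^{2\epsilon -2}$ over $a$ is at most $C/\epsilon $. By the theorems of Fubini and Sard we can fix $a$ such that $\{t_{0}=0\}$ has measure zero, $Z$ is a locally finite union of closed submanifolds of codimension two, and
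\begin{equation}
\int_{L}t^{2\epsilon -2}\leq C/\epsilon .  \label{mean}
\end{equation}

We have $M\setminus Z=U\cup U^{\prime }$, where $U=\{t_{0}>0\}$ and $U^{\prime }=\{t_{0}<t\}$. The set $U$ is a disjoint union of open sets $c$, the intersections of $M$ with the open cubes of the grid. Each point of $U^{\prime }$ has a unique nearest facet of the grid, so $U^{\prime }$ is a disjoint union of open sets $c^{\prime }$ indexed by the facets. We call the sets $c,c^{\prime }$ \emph{cells}. Those meeting $L$ have diameter at most $Ch$. The function $\theta =t_{0}/t$ on $M\setminus Z$ vanishes off $U$ and equals $1$ off $U^{\prime }$. Moreover
\begin{equation}
|\nabla t|\leq C/h,\qquad |\nabla \theta |\leq C/(ht).  \label{grad}
\end{equation}

\emph{Step 2: the cover.} In each cell $b$ meeting $L$, choose a point $x_{b}$ and an orthonormal basis of $E_{x_{b}}$. Radial parallel transport gives isometries $P_{b}(x):E_{x}\rightarrow \R^{r}$ on a ball of radius $Ch$ containing $b$ and its neighbors. The connection form is $O(h)$ in this gauge, so
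\begin{equation}
|\nabla (P_{b}\Phi )-P_{b}\nabla \Phi |\leq Ch.  \label{gauge}
\end{equation}
If $c$ and $c^{\prime }$ overlap and both meet $L$, put $\gamma _{cc^{\prime }}=P_{c}(x_{c^{\prime }})P_{c^{\prime }}(x_{c^{\prime }})^{-1}$. For $x\in c\cap c^{\prime }$, the map $P_{c}(x)^{-1}\gamma _{cc^{\prime }}P_{c^{\prime }}(x)$ is the holonomy of a geodesic triangle based at $x$ of size $O(h)$. It therefore equals $1+R_{x}^{E}(\beta )+O(h^{3})$ for a bivector $\beta =O(h^{2})$. The curvature annihilates $\Phi (x)$, so on $c\cap c^{\prime }$
\begin{equation}
|\gamma _{cc^{\prime }}P_{c^{\prime }}\Phi -P_{c}\Phi |\leq Ch^{3},\qquad |\gamma _{cc^{\prime }}P_{c^{\prime }}\nabla \Phi -P_{c}\nabla \Phi |\leq Ch^{2}.  \label{jump}
\end{equation}

Apply Lemma \ref{perm} to the matrices $\gamma _{cc^{\prime }}$ with $\eta =h^{3}$, obtaining $I$ and $\pi _{cc^{\prime }}$. For all other overlapping pairs let $\pi _{cc^{\prime }}=1$. No three cells meet, so there is no cocycle condition. The $\pi _{cc^{\prime }}$ are thus the transition functions of an $m$-sheeted covering $X\rightarrow M\setminus Z$ and of an associated flat bundle $W$ with fiber $\R^{m}$. Sections of $\bS$ over $X$ are the same as sections of $\bS\otimes W$ over $M\setminus Z$, and the integrals of $q$ agree.

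\emph{Step 3: the section.} The expressions $IP_{b}\Phi $, taken to be zero on cells which miss $L$, define sections $\sigma $ and $\sigma ^{\prime }$ of $\bS\otimes W$ over $U$ and $U^{\prime }$. Put
\begin{equation*}
s_{0}=\theta \sigma +(1-\theta )\sigma ^{\prime },\qquad s=t^{\epsilon }s_{0}.
\end{equation*}
These are locally Lipschitz on $M\setminus Z$ and vanish off $L$. By $(\ref{grad})$, $(\ref{gauge})$ and $(\ref{jump})$, almost everywhere in each cell $c$ meeting $L$ we have
\begin{equation*}
|js_{0}-IP_{c}\,j\Phi |\leq C(h+h^{2}/t).
\end{equation*}
Also $|\nabla t^{\epsilon }|\leq Ch^{2}t^{\epsilon -1}$ and $1-t^{\epsilon }\leq \epsilon |\log t|\leq Ch^{3}t^{\epsilon -1}$. Hence
\begin{equation*}
|js-IP_{c}\,j\Phi |\leq C(h+h^{2}t^{\epsilon -1}).
\end{equation*}
By $(\ref{mean})$, the integral over $L$ of the square of this error is at most $C(h^{2}+h^{4}/\epsilon )\leq Ch$. Since $\Vert I^{\ast }I-1\Vert \leq h^{3}$, we obtain
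\begin{equation*}
\Big|\int_{X}q(s)-\int_{M}q(\Phi )\Big|\leq C\sqrt{h}.
\end{equation*}
For fixed $h$ and $\delta >0$, the section $\max (t^{\epsilon }-\delta ,0)s_{0}$ is Lipschitz with compact support in $X$. Its jet is bounded by a multiple of $t^{\epsilon -1}$, uniformly in $\delta $. So it converges to $s$ in $W^{1,2}$ as $\delta \rightarrow 0$. Mollifying it completes the proof.
\end{proof}

\begin{proof}
(of Theorem \ref{general}). To get 1 from 3, take for $K$ the image of the support of $s$, pull back the inequality, integrate, and let $\varepsilon \rightarrow 0$. Clearly 1 implies 2.

Suppose 3 fails, and take $\m$ from Lemma \ref{dual}. Choose a locally finite family of sections $s_{k}$, each supported in a ball, whose jets span $\mathbb{J}$ everywhere. For $\delta >0$, apply Proposition \ref{realize} to $\m+\delta \sum js_{k}\otimes js_{k}$. Let $\zeta \in C_{c}^{\infty }(M)$ equal $1$ near the support of $\m$. Since $s\mapsto q(\zeta s)$ is a form,
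\begin{equation*}
\int_{M}q(\zeta \Psi )=\int_{M}\la \m,q\ra +\delta \sum_{k}\int_{M}q(\zeta s_{k}).
\end{equation*}
This is negative for small $\delta $. Proposition \ref{cover} with $\Phi =\zeta \Psi $ shows that 2 fails.
\end{proof}

\begin{proof}
(of Theorem \ref{main}). On a given $X$, solvability with the stated bound is equivalent to
\begin{equation}
\int_{X}\kappa |s|^{2}e^{-\varphi }\leq \int_{X}|D_{\varphi }^{\ast }s|^{2}e^{-\varphi }\quad \text{for all }s\in C_{c}^{\infty }(X,\bS).  \label{apriori}
\end{equation}
Indeed, solving $Du=\kappa s$ and pairing with $s$ gives $(\ref{apriori})$. Conversely, $(\ref{apriori})$ bounds the functional $D_{\varphi }^{\ast }s\mapsto \int \la f,s\ra e^{-\varphi }$, and the Riesz representation theorem provides $u$, as in \cite{Ho}. Now apply Theorem \ref{general} to $q(s)=(|D_{\varphi }^{\ast }s|^{2}-\kappa |s|^{2})e^{-\varphi }$.
\end{proof}

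\begin{remark}
\label{nonspin}\upshape Theorem \ref{general} also holds for the spinor and half spinor bundles of a closed oriented manifold which is not spin, if $X$ ranges over domains with a spin structure. The bundles $\bS$ and $E=\mathbb{J}^{\ast }$ are then defined locally up to the same sign. Thus forms, Bochner fields, $\m$ and $\Psi $ are globally defined. In Step 2, choose a spin structure on the ball around each cell. For each overlapping pair, identify the two structures over a ball containing both cells. As no three cells meet, this defines a spin structure on $M\setminus Z$, and hence on $X$. Each estimate involves only one pair of cells and is unchanged.
\end{remark}

\section{The first eigenvalue on branched covers}

Let $D$ be the Dirac or half Dirac operator of a Dirac bundle (\cite{LM}). Denote by $V_{0}$ the Bochner field with $\Omega _{0}^{ij}=-e_{i}e_{j}$ for $i\neq j$ and $Y=0$. By $(\ref{divV})$, the classical Bochner formula is
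\begin{equation}
|Ds|^{2}=|\nabla s|^{2}+\la \mathfrak{R}s,s\ra +\dv V_{0}(s),\qquad \mathfrak{R}=\tfrac{1}{2}\sum e_{i}e_{j}R_{ij}.  \label{Bochner}
\end{equation}
For spinors, $\mathfrak{R}=\frac{1}{4}\Scal$.

\medskip

\begin{proof}
(of Corollary \ref{eigen}). Integration shows that every admissible $\lambda $ is at most $\lbr(D)$. Conversely, for each $\varepsilon >0$, Theorem \ref{general} gives
\begin{equation*}
|Ds|^{2}\geq \lbr(D)|s|^{2}-\varepsilon |js|^{2}+\dv V(s).
\end{equation*}
Allowing for the term of order zero, $(\ref{Bochner})$ gives $|Ds|^{2}\geq \frac{1}{2}|\nabla s|^{2}-C|s|^{2}+\frac{1}{2}\dv V_{0}(s)$. Adding $4\varepsilon $ times this inequality, we get
\begin{equation*}
(1+4\varepsilon )|Ds|^{2}\geq \left( \lbr(D)-(1+4C)\varepsilon \right) |s|^{2}+\varepsilon |\nabla s|^{2}+\dv(V+2\varepsilon V_{0})(s).
\end{equation*}
Since $\varepsilon $ is arbitrary, the corollary follows.
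\end{proof}

The last inequality also shows that $\lbr(D)>0$ if and only if there are $c\in (0,1]$ and a Bochner field $V$ with
\begin{equation}
|Ds|^{2}\geq c\left( |s|^{2}+|\nabla s|^{2}\right) +\dv V(s)\quad \text{pointwise}.  \label{strict}
\end{equation}

Now let $\bS$ be the spinor bundle if $n=3$, or the positive spinor bundle if $n=4$. It is a quaternionic line bundle, and $D$ is $\mathbb{H}$-linear. Let $\mathfrak{g}=\mathfrak{su}(\bS)$ be the rank three bundle of its skew $\mathbb{H}$-linear endomorphisms.

\begin{lemma}
\label{spinor}If $\lbr(D)>0$, then $V$ in $(\ref{strict})$ can be chosen with $\Omega \in \Gamma (\Lambda ^{2}TM\otimes \mathfrak{g})$ and $Y$ scalar. For $0\leq t\leq 1$, the field $V_{t}=(1-t)V_{0}+tV$ satisfies
\begin{equation}
|Ds|^{2}\geq c|\nabla s|^{2}+b_{t}|s|^{2}+\dv V_{t}(s),\qquad b_{t}=tc+\tfrac{1-t}{4}\Scal.  \label{path}
\end{equation}
Its coefficient $\Omega _{t}:\Lambda ^{2}T^{\ast }M\rightarrow \mathfrak{g}$ annihilates no nonzero decomposable $2$-form.
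\end{lemma}

\begin{proof}
Average $V$ over the action of the unit quaternions on $s$. This preserves $(\ref{strict})$ and makes $\Omega ^{ij}$ and $Y^{i}$ $\mathbb{H}$-linear, which gives the first claim. Inequality $(\ref{path})$ follows from $(\ref{Bochner})$ and $(\ref{strict})$. Given orthonormal $e_{1},e_{2}$ and a spinor $\sigma \neq 0$, consider the jet with $\nabla _{1}s=\sigma $, $\nabla _{2}s=e_{2}e_{1}\sigma $ and all other components zero. It has $Ds=0$, so $(\ref{path})$ reads
\begin{equation*}
0\geq 2c|\sigma |^{2}+2\la \Omega _{t}^{12}e_{2}e_{1}\sigma ,\sigma \ra .
\end{equation*}
Hence $\Omega _{t}^{12}\neq 0$.
\end{proof}

\begin{proof}
(of Theorem \ref{psc}, part 1). One direction is $(\ref{Bochner})$. Suppose $\lbr(D_{g})>0$. Fix the sign of Clifford multiplication by $e_{1}e_{2}e_{3}=1$. Define $\gamma _{t}:TM\rightarrow \mathfrak{g}$ by $\gamma _{t}(e_{3})=\Omega _{t}^{12}$ and cyclic permutations, so that $\gamma _{0}$ is Clifford multiplication. All $2$-forms are decomposable in dimension three, so every $\gamma _{t}$ is an isomorphism by Lemma \ref{spinor}.

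Define a metric $g^{\prime }$ by $\gamma _{1}(v)^{2}=-g^{\prime }(v,v)$. Then $(\bS,\gamma _{1})$ is a spinor bundle for $g^{\prime }$, with the same sign convention by continuity in $t$. Primes will refer to $g^{\prime }$. From $(\ref{V})$,
\begin{equation*}
\vol_{g}(V(s),v,w)=\la \gamma _{1}(w)\nabla _{v}s-\gamma _{1}(v)\nabla _{w}s,s\ra +|s|^{2}\vol_{g}(Y,v,w).
\end{equation*}
The same formula with $\nabla ^{\prime }$ and $Y=0$ gives $\vol_{g^{\prime }}(V_{0}^{\prime }(s),v,w)$. The difference $\nabla -\nabla ^{\prime }$ is $\mathfrak{g}$-valued, and $\la \xi \xi ^{\prime }s,s\ra $ is a multiple of $|s|^{2}$ for $\xi ,\xi ^{\prime }\in \mathfrak{g}$. Hence, for some vector field $Y^{\prime }$,
\begin{equation*}
\dv V(s)\,\vol_{g}=\dv^{\prime }\left( V_{0}^{\prime }(s)+|s|^{2}Y^{\prime }\right) \vol_{g^{\prime }}.
\end{equation*}
By $(\ref{Bochner})$ for $g^{\prime }$, the form $-\dv V$ is therefore a positive multiple of
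\begin{equation*}
P(s)=|\nabla ^{\prime }s|^{2}-|D^{\prime }s|^{2}-2\la \nabla _{Y^{\prime }}^{\prime }s,s\ra +\left( \tfrac{1}{4}\Scal^{\prime }-\dv^{\prime }Y^{\prime }\right) |s|^{2}.
\end{equation*}

By $(\ref{strict})$, $P$ is positive definite on the $12$-dimensional space of jets with $D_{g}s=0$. On the jets with $s=0$ it is represented by $Q=1-\mu ^{\ast }\mu $, where $\mu :T^{\ast }M\otimes \bS\rightarrow \bS$ is the Clifford multiplication of $g^{\prime }$. Since $\mu \mu ^{\ast }=3$, the operator $Q$ has signature $(8,4)$ and $Q^{-1}=1-\frac{1}{2}\mu ^{\ast }\mu $. By the law of inertia, the $4$-dimensional Schur complement of $Q$ in $P$ is positive definite. As $\la Q^{-1}(Y^{\prime }\otimes s),Y^{\prime }\otimes s\ra =\frac{1}{2}|Y^{\prime }|^{2}|s|^{2}$, this says
\begin{equation*}
\tfrac{1}{4}\Scal^{\prime }-\dv^{\prime }Y^{\prime }-\tfrac{1}{2}|Y^{\prime }|^{2}>0.
\end{equation*}
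For every smooth function $u\not\equiv 0$, integration with respect to $g^{\prime }$ gives
\begin{equation*}
\int_{M}\tfrac{1}{4}\Scal^{\prime }u^{2}>\int_{M}\left( \tfrac{1}{2}|Y^{\prime }|^{2}u^{2}-2u\,du(Y^{\prime })\right) \geq -2\int_{M}|du|^{2}.
\end{equation*}
So the conformal Laplacian $-8\Delta ^{\prime }+\Scal^{\prime }$ is positive. If $u>0$ is its first eigenfunction, then $u^{4}g^{\prime }$ has positive scalar curvature.
\end{proof}

\begin{remark}
\upshape The metric $g^{\prime }$ cannot always be conformal to $g$, so scalar multiples of $\Omega _{0}$ do not suffice. Consider any product metric on $S^{2}\times S^{1}$. For compactly supported spinors on a Riemann domain, $\int |Ds|^{2}\geq \int |D_{S^{2}}s|^{2}$. The two-dimensional weighted estimate of \cite{JZ}, with $\Delta \varphi +\frac{1}{2}\Scal$ a positive constant, then gives $\lbr(D_{g})>0$. However, the conformal Laplacian of $g$ has a negative eigenvalue if $S^{2}$ contains a large enough compact part of the thrice punctured hyperbolic sphere.
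\end{remark}

\section{Half Dirac operators on $4$-manifolds}

Let $M$ be a closed connected oriented $4$-manifold with $\lbr(D_{g}^{+})>0$. Take $V_{t}$ and $\Omega _{t}$ from Lemma \ref{spinor}, using Remark \ref{nonspin} if $M$ is not spin. We will deform the Seiberg--Witten equations so that they fit the inequality $(\ref{path})$. For a $2$-form $F$ put
\begin{equation*}
\rho _{t}(F)=-\tfrac{1}{2}\sum F_{jk}\Omega _{t}^{jk}.
\end{equation*}
Then $\rho _{0}$ is Clifford multiplication, whose kernel is $\Lambda ^{-}$.

A real $2$-form is decomposable exactly when its square vanishes. By Lemma \ref{spinor}, the wedge product is therefore definite on $\ker \rho _{t}$. This kernel has rank at least three, hence exactly three, and it is negative definite by continuity. Thus $\ker \rho _{t}$ is the bundle of anti-self-dual forms for a smooth family of metrics $g_{t}$, with $g_{0}=g$.

Fix a spin$^{c}$ structure with determinant line bundle $L$. For a unitary connection $A$ on $L$, a positive spinor $\psi $ and a real $2$-form $\eta $, consider the equations
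\begin{equation}
D_{A}^{+}\psi =0,\qquad \rho _{t}(F_{A}-i\eta )=\psi \psi ^{\ast }-\tfrac{1}{2}|\psi |^{2}.  \label{SWt}
\end{equation}
The Dirac operator is that of $g$ for all $t$. At $t=0$ these are the usual Seiberg--Witten equations (\cite{Mo}).

The inequality $(\ref{path})$ is algebraic in the jet, so it applies to $(\chi ,\nabla _{A}\chi )$ for any positive spin$^{c}$ spinor $\chi $. The curvature in $(\ref{divV})$ acquires the additional term $\frac{1}{2}F_{A}$, and integration gives
\begin{equation}
\int_{M}|D_{A}^{+}\chi |^{2}\geq \int_{M}\left( c|\nabla _{A}\chi |^{2}+b_{t}|\chi |^{2}+\tfrac{1}{2}\la \rho _{t}(F_{A})\chi ,\chi \ra \right) .  \label{spinc}
\end{equation}

\begin{lemma}
\label{compact}The solutions of $(\ref{SWt})$, with $t\in \lbrack 0,1]$ and $\eta $ in a compact set of smooth forms, form a compact set modulo gauge. If $t=1$ and $\sup |\eta |$ is small, every solution has $\psi =0$.
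\end{lemma}

\begin{proof}
A solution satisfies
\begin{equation}
\tfrac{1}{2}\la \rho _{t}(F_{A})\psi ,\psi \ra \geq \tfrac{1}{4}|\psi |^{4}-C|\eta ||\psi |^{2}.  \label{quartic}
\end{equation}
Since $b_{1}=c>0$, the second claim follows from $(\ref{spinc})$ with $\chi =\psi $.

For the first claim we replace the usual maximum principle by a weighted estimate. Choose $\delta \in (0,1)$ with $\delta ^{2}\leq c(1-\delta )^{2}$. Put $w=(1+|\psi |^{2})^{\delta /2}$ and $\chi =w\psi $. Then
\begin{equation*}
|D_{A}^{+}\chi |=|\nabla w||\psi |\leq \delta w|\nabla _{A}\psi |,\qquad |\nabla _{A}\chi |\geq (1-\delta )w|\nabla _{A}\psi |.
\end{equation*}
So $(\ref{spinc})$ and $(\ref{quartic})$ give $\int w^{2}|\psi |^{4}\leq C\int w^{2}|\psi |^{2}$. It follows that $\psi $ is bounded in $L^{2p}$ and $\rho _{t}(F_{A})$ in $L^{p}$, where $p=2+\delta $.

After a gauge transformation, $A=A_{0}+a$ with $d^{\ast }a=0$ and with bounded harmonic part. The operator $a\mapsto (d^{\ast }a,\rho _{t}(da))$ is elliptic by Lemma \ref{spinor}. Its kernel consists of the harmonic forms, because an exact anti-self-dual form vanishes. Hence $a$ is bounded in $W^{1,p}\subset L^{p^{\ast }}$, uniformly in $t$, where $p^{\ast }=4p/(4-p)>4$. Now use $D_{A_{0}}^{+}\psi =-\frac{1}{2}a\cdot \psi $. Each application of elliptic regularity and Sobolev embedding lowers the reciprocal of the integrability exponent of $\psi $ by $\frac{1}{4}-\frac{1}{p^{\ast }}>0$. After finitely many steps $\psi $ is bounded in $L^{\infty }$. Further bootstrapping bounds $(a,\psi )$ in every $C^{k}$.
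\end{proof}

\begin{proof}
(of Theorem \ref{psc}, parts 2 and 3). Suppose $\lbr(D_{g}^{+})>0$. Modulo gauge, $(\ref{SWt})$ is a family of elliptic equations. Variations of $\eta $ span the target of the second equation, and $D_{A}$ has unique continuation. So the standard argument (\cite{Mo}) shows that, for a generic path $\eta _{t}$, the irreducible solutions form a smooth cobordism. It is oriented, since the determinant line bundle is trivial for $t=0$ and hence over $[0,1]$. Solutions with $\psi =0$ occur exactly when
\begin{equation}
\int_{M}\left( 2\pi c_{1}(L)+\eta _{t}\right) \wedge \alpha =0  \label{wall}
\end{equation}
for all $g_{t}$-self-dual harmonic forms $\alpha $. Suppose that the path avoids $(\ref{wall})$ and that $\eta _{1}$ is small. By Lemma \ref{compact}, the cobordism is compact and has empty boundary at $t=1$. The Seiberg--Witten invariant computed at $(g,\eta _{0})$ then vanishes. Condition $(\ref{wall})$ has codimension $b^{+}$, so this proves part 2.

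Now let $(M,\omega )$ be symplectic with canonical class $K$. By Taubes (\cite{T}), the spin$^{c}$ structure determined by $\omega $, which has $c_{1}(L)=-K$, has invariant $\pm 1$ for a compatible metric and $\eta =-r\omega $ with $r\gg 0$. By part 2 we must have $b^{+}=1$. Let $\mathcal{C}$ be the component of $\{x\in H^{2}(M;\R):x^{2}>0\}$ containing $[\omega ]$. Let $\alpha _{t}$ be the $g_{t}$-self-dual harmonic form of square one with class in $\mathcal{C}$. Taubes's chamber is the one in which the integral $(\ref{wall})$ is negative. If $K\cdot \lbrack \alpha _{1}]\geq 0$, there is a path $\eta _{t}$ with $\eta _{1}$ arbitrarily small along which this integral stays negative. That is a contradiction. Thus
\begin{equation}
K\cdot \lbrack \alpha _{1}]<0,  \label{K}
\end{equation}
and this holds for the canonical class of every symplectic form with class in $\mathcal{C}$.

Write $M$ as a blow-up of a minimal symplectic manifold $(M_{0},\omega _{0})$, so that $K=K_{0}+\sum E_{i}$. The reflections in the exceptional classes $E_{i}$ preserve $\mathcal{C}$ and are induced by diffeomorphisms. So $(\ref{K})$ also holds for $K_{0}-\sum E_{i}$, and therefore $K_{0}\cdot \lbrack \alpha _{1}]<0$. Two classes in the closure of $\mathcal{C}$ have nonnegative product, so $K_{0}$ is not in this closure. Since $[\omega _{0}]\in \mathcal{C}$, either $K_{0}^{2}<0$ or $K_{0}\cdot \lbrack \omega _{0}]<0$. By Liu (\cite{Liu}), a minimal symplectic $4$-manifold with either property is rational or ruled. Hence so is $M$.

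Rational and ruled manifolds are connected sums of $\mathbb{CP}^{2}$, or of an $S^{2}$-bundle over a surface, with copies of $\overline{\mathbb{CP}}^{2}$. They admit positive scalar curvature by \cite{GL1}. Finally, positive scalar curvature gives $\lbr(D_{g})>0$, and always $\lbr(D_{g}^{+})\geq \lbr(D_{g})$.
\end{proof}

\section{Real linear Cauchy--Riemann operators}

On an oriented surface, the map $V\mapsto \lambda =-\iota _{V}\vol$ identifies the Bochner fields on $F$ with the $1$-forms
\begin{equation}
\lambda (s)=\omega (s,\nabla s)+y(s,s).  \label{lambda}
\end{equation}
Here $\nabla $ is any fixed connection, $\omega $ is a skew form on $F$, and $y$ is a $1$-form with values in the symmetric forms on $F$. We have $d\lambda (s)=-\dv V(s)\,\vol$.

\medskip

\begin{proof}
(of Theorem \ref{CR}). The operator $\sqrt{2}D$ is a half Dirac operator plus a term of order zero. If $\lbr(D)>0$, then $(\ref{strict})$ gives a $1$-form $(\ref{lambda})$ such that
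\begin{equation}
d\lambda (s)(e_{1},e_{2})>0\quad \text{on all nonzero jets with }Ds=0.  \label{tame}
\end{equation}
Conversely, $(\ref{tame})$ and compactness give $C|Ds|^{2}+d\lambda (s)(e_{1},e_{2})\geq c|js|^{2}$ for some $C,c>0$, and so $\lbr(D)>0$.

Assume $(\ref{tame})$. On the jet $s=0$, $\nabla _{1}s=v$, $\nabla _{2}s=Jv$ it says $2\omega (v,Jv)>0$. In particular $\omega $ is nondegenerate, and we may take $\nabla $ in $(\ref{lambda})$ to preserve $\omega $. There is a unique $\mathfrak{sp}(F,\omega )$-valued $1$-form $a$ with $y(s,s)=\omega (s,as)$. Replacing $\nabla $ by $\nabla +a$, we obtain $\lambda (s)=\omega (s,\nabla s)$.

For any $\lambda $ of this last type, consider a jet satisfying $(\ref{B})$, and write $\tau =\nabla _{1}s$. Then
\begin{equation*}
d\lambda (s)(e_{1},e_{2})=2\omega (\tau ,J\tau )+2\omega (\tau ,Bs)+\omega (s,R_{e_{1},e_{2}}s).
\end{equation*}
The minimum over $\tau $ is $\omega (s,R_{e_{1},e_{2}}s)-\frac{1}{2}|\omega (\,\cdot \,,Bs)|^{2}$. So $(\ref{tame})$ is equivalent to $(\ref{CRcond})$.
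\end{proof}

\begin{proof}
(of Corollary \ref{integrable}). If the integral condition holds, the weighted estimate of \cite{JZ} (Proposition 4.1 there) has a positive right hand side for a suitable bounded weight on $M$. Applied to the pulled back data on each cover, it gives $\lbr(\bar{\partial}_{E}^{\ast })>0$.

Conversely, suppose $\lbr(\bar{\partial}_{E}^{\ast })>0$. Then $\lbr(\bar{\partial}_{F})>0$ for every nonzero holomorphic subbundle $F\subset K_{M}\otimes E^{\ast }$. Since $\bar{\partial}_{F}$ is complex linear, we can average $\lambda $ in $(\ref{tame})$ over the unit complex numbers. Then $\omega (v,w)=\la Jv,w\ra $ for a Hermitian metric, and the connection with $\lambda (s)=\omega (s,\nabla s)$ is unitary by its uniqueness. Now $(\ref{CRcond})$ shows that $\sqrt{-1}R_{e_{1},e_{2}}$ is negative definite, so $\deg F<0$. Thus the minimal Harder--Narasimhan slope of $E$ satisfies $\mu _{\min }(E)>-\chi (M)$. By Theorem 1.2 of \cite{JY}, the supremum of $\int_{M}\theta _{E}$ over all Hermitian metrics is $2\pi \mu _{\min }(E)$, and the corollary follows.
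\end{proof}

\begin{proof}
(of Corollary \ref{isolated}). Let $N$ be a $J$-invariant complement of $TC$. Identify a neighborhood of $C$ with a neighborhood of the zero section of $N$ by an exponential map, and let $\delta _{t}(x,v)=(x,tv)$. In a local trivialization,
\begin{equation*}
J=\begin{pmatrix}
j+O(|v|) & O(|v|) \\
b(x)v+O(|v|^{2}) & J_{N}+O(|v|)
\end{pmatrix}
,\qquad \delta _{t}^{\ast }J\longrightarrow J_{0}=\begin{pmatrix}
j & 0 \\
b(x)v & J_{N}
\end{pmatrix}
\end{equation*}
uniformly on compact sets as $t\rightarrow 0$. Here $j$ and $J_{N}$ are the complex structures of $C$ and $N$. The graph of a section $s$ is $J_{0}$-complex at $x$ if and only if $D^{N}s(x)=0$, because this condition is the linearization of the equation for a $J$-holomorphic graph (compare Section 3 of \cite{DW}). Every $J_{0}$-complex line is either vertical or tangent to such a graph.

Take $\lambda $ satisfying $(\ref{tame})$ and regard it as a $1$-form on the total space of $N$. By $(\ref{tame})$ and the inequality $\omega (v,J_{N}v)>0$, the form $d\lambda $ tames $J_{0}$ off the zero section. It therefore tames $\delta _{t}^{\ast }J$ along the unit sphere bundle for all $t$ less than some $t_{0}$. Since $\delta _{t}^{\ast }\lambda =t^{2}\lambda $, it tames $J$ on $U\setminus C$, where $U=\{|v|<t_{0}\}$.

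Let $u:\Sigma \rightarrow U$ be $J$-holomorphic, with $\Sigma $ closed and connected. At almost every point of $u^{-1}(C)$ the image of $du$ is tangent to $C$, and there $u^{\ast }d\lambda =0$. Off $u^{-1}(C)$, the form $u^{\ast }d\lambda $ is positive wherever $du\neq 0$. By Stokes' theorem $du=0$ on $\Sigma \setminus u^{-1}(C)$. Hence $u$ is constant or $u(\Sigma )\subset C$.
\end{proof}

\end{document}
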